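\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\bf Nasty Delaunay Triangulations Can Have Nice Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{spread} of a finite point set is its diameter divided by its
smallest interpoint distance.  Erickson proved that the worst-case
complexity of the Delaunay triangulation of $n$ points in $\Real^3$
with spread $\Delta$ is $\Omega(\min\set{\Delta^3,n\Delta,n^2})$ and
$O(\min\set{\Delta^4,n^2})$.  We give a short, self-contained proof of
this theorem.  The upper bound is a single integral over pairs of
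Voronoi cells, and the lower bound needs only one helix and a grid.
By integrating over thin tubes around circular arcs, we also obtain a
short proof of Erickson's later bound $O(\Delta^3)$, which is tight
whenever $\Delta=O(\sqrt n)$.
\end{abstract}

\section{Introduction}

Programs for meshing and surface reconstruction routinely build
Delaunay triangulations of large point sets in $\Real^3$.  Such a
triangulation may have quadratically many simplices, but the standard
bad examples crowd their points along a curve or two, which real data
seldom does.  The spread $\Delta$ measures this crowding.  It is about
$n$ for $n$ evenly spaced points on a curve, about $n^{1/2}$ on a
surface, and about $n^{1/3}$ in a solid.

Erickson \cite{nice} showed that the worst-case Delaunay complexity of
$n$ points with spread $\Delta$ is
$\Omega(\min\set{\Delta^3,n\Delta,n^2})$ and
$O(\min\set{\Delta^4,n^2})$.  His lower bound treats three ranges of
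$\Delta$, the hardest of which uses a square array of helices.  His
upper bound begins with two estimates for the surface area of a ball
with spherical holes, or `Swiss cheese'.  From these he derives a
bound on vertex degrees and a bound on the number of endpoints of long
edges, and combines the two by partial summation.  In a
sequel~\cite{dense}, he improved the upper bound to $O(\Delta^3)$.
That proof uses depth orders of Delaunay edges, a finer Swiss cheese
estimate, a packing argument in a space of M\"obius transformations,
and a well-separated pair decomposition with a further charging
scheme.  We know of no other proofs of either upper bound.

In Section~\ref{S:spread}, we reprove both bounds of \cite{nice},
including the fact that for $\Delta=\Theta(\sqrt n)$ the lower bound is
attained by a uniform sample of a smooth convex surface.  (We do not
revisit the separate constructions of nonconvex surfaces in that
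paper.)  For the lower bound we keep Erickson's helix.  Its key
property was found independently by Bochi\c{s} and
Santos~\cite[Lemma~4.2]{bs}, and like them we verify it by comparing
distances directly.  What changes here is that a single construction,
with a single helix, covers all three ranges.  The larger saving is in
the upper bound, which now needs no lemmas.  We give each edge a pair
of cones inside the Voronoi cells of its endpoints, and integrate.
The cones point toward the center of an empty ball, like the segments
in Erickson's Swiss cheese lemma, but surface areas, degrees, and
length classes never appear.

In Section~\ref{S:cubic}, which is independent of
Section~\ref{S:spread}, we prove the $O(\Delta^3)$ bound.  We bend
each edge into a circular arc orthogonal to its empty sphere and count
the arcs that pass near a given point.  These arcs, and the idea of
inverting about a point to turn empty balls into enclosing balls, come
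from work of Kulkarni and Pinkall on conformal geometry \cite{kp}; see
also \cite{fmot}.  We owe to \cite{dense} the ideas that nearly
concurrent edges should lie in a thin slab, that M\"obius maps tame
very large empty balls, and that edges should be charged to empty
volume.  Once the edges are bent, none of the four tools of
\cite{dense} listed above is needed.  No result from any of these
papers is used in our proofs.

All our balls are closed.  Given a finite set $S$, a ball is
\emph{empty} if its interior misses $S$.  Two points of $S$ are
\emph{neighbors} if they lie on the boundary of an empty ball, and
\emph{strict neighbors} if some such ball contains no third point
of~$S$.  In any Delaunay triangulation of $S$, every edge joins
neighbors, and all strict neighbors are joined by edges.  In general
position the two notions agree.  Since vertex links are planar, the
number of triangles and tetrahedra is at most proportional to the
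number of edges, so it is enough to count pairs of neighbors.  We
write $\abs{pq}$ for the distance between $p$ and $q$.

\section{Bounded Spread}
\label{S:spread}

\subsection{Lower Bounds}

Fix an integer $R\ge2$, let $h(t)=(t,\,R\cos t,\,R\sin t)$, and let
$p_i=h(i/R)$ for each integer $i$.  These points are at least $1/2$
apart.  Indeed, if $\abs{i-j}\ge R$, their first coordinates differ by
at least~$1$, and otherwise
$\abs{p_ip_j}\ge 2R\sin\frac{\abs{i-j}}{2R}\ge 2/\pi$.

\begin{lemma}[\cite{bs,nice}]
\label{L:helix}
If $0<\abs{s-t}\le2$, there is a ball that has $h(s)$ and $h(t)$ on
its boundary, contains no other point of the helix $h$, and lies
within distance $R+4/R$ of the point $(\frac{s+t}2,0,0)$.
\end{lemma}

\begin{proof}
After a screw motion that slides the helix along itself, we may assume
that $s=-t$ and $0<t\le1$.  Let $\sigma(u)=(\sin u)/u$, so that
$\sigma(t)>1/2$.  Put $a=1/(R\sigma(t))<2/R$ and $c=(0,-a,0)$.  The
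squared distance from $c$ to $h(u)$ is the even function
\[
  f(u)=u^2+2aR\cos u+R^2+a^2,
  \qquad\text{with}\qquad
  f'(u)=2u\left(1-\frac{\sigma(u)}{\sigma(t)}\right).
\]
Since $\sigma$ decreases on $(0,\pi]$ and stays below $1/\pi$
afterward, $f'$ is negative on $(0,t)$ and positive on $(t,\infty)$.
Thus $f$ attains its minimum exactly at $\pm t$.  Take the ball with
center $c$ and radius $\sqrt{f(t)}<\sqrt{f(0)}=R+a$.
\end{proof}

A helix with $R^2$ points therefore has spread $O(R)$ and
$\Omega(R^3)$ Delaunay edges.  If more points are required, they need
not contribute any edges; they only have to stay out of the way.

\begin{theorem}
\label{Th:lower}
For all $n\ge8$ and $\Delta\ge16n^{1/3}$, some set of $n$ points in
$\Real^3$ has spread exactly $\Delta$ and
$\Omega(\min\set{\Delta^3,n\Delta,n^2})$ pairs of strict neighbors.
\end{theorem}

\begin{proof}
Let $R=\lfloor\Delta/16\rfloor$ and $N=\min\set{n-1,R^2}$.  Take
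$p_1,\dots,p_N$, together with any $n-N$ integer points of the cube
$(4R,0,0)+[0,n^{1/3}]^3$.  This set has diameter at most
$6R+2n^{1/3}$, so its spread is at most $12R+4n^{1/3}\le\Delta$.
Slide the cube in the positive $x$-direction until the spread
equals~$\Delta$.

For $1\le i<j\le N$ with $j-i\le R$, the ball that
Lemma~\ref{L:helix} provides for $p_i$ and $p_j$ lies within distance
$3R$ of the origin, so it misses the cube.  Hence each of the $N$
helix points has at least $\min\set{R,N-1}$ strict neighbors, and
$N\min\set{R,N-1}=\Omega(\min\set{\Delta^3,n\Delta,n^2})$.
\end{proof}

The constant $16$ costs nothing.  If $\Delta<16n^{1/3}$, then
\emph{any} set of $n$ points with spread $\Delta$ has Delaunay
complexity at least $n=\Omega(\Delta^3)$.

As in \cite{nice}, the spare points can instead be used to close up
the surface.  A sample of a surface with local feature size $1$ is
\emph{uniform} if the distance from a surface point to its
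second-nearest sample point is the same everywhere, up to a constant
factor.

\begin{corollary}
\label{C:surface}
Let $\Sigma$ be the convex surface formed by the points at
distance~$1$ from a unit segment.  For all large $n$, there is a
uniform $n$-point sample of $\Sigma$ with spread $\Theta(\sqrt n)$ and
$\Omega(n^{3/2})$ pairs of strict neighbors.
\end{corollary}

\begin{proof}
Let $R=\lfloor\sqrt{n/2}\rfloor$, and scale $\Sigma$ by $R$, so that
the segment runs from the origin to $(R,0,0)$.  Put
$p_1,\dots,p_{R^2}$ on the cylindrical part.  Distribute the other
$\Theta(R^2)$ points evenly over the two hemispherical caps, keeping
them at least unit distance from the cylindrical part.  The samples
are $\Omega(1)$ apart, and every surface point is within $O(1)$ of two
of them, so the sample is uniform and has spread $\Theta(R)$.

If $4\le x\le R-4$, both caps have distance at least
$\sqrt{R^2+16}>R+4/R$ from $(x,0,0)$.  By Lemma~\ref{L:helix}, $p_i$
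and $p_j$ are strict neighbors whenever $4R\le i<j\le R^2-4R$ and
$j-i\le R$.  There are $\Omega(R^3)$ such pairs.
\end{proof}

\subsection{Upper Bounds}

The Voronoi cell $V(p)$ of a point $p\in S$ is the set of points at
least as close to $p$ as to any other point of $S$.  These cells are
convex and have disjoint interiors.

\begin{theorem}
\label{Th:upper}
Any set $S$ of $n$ points in $\Real^3$ with spread $\Delta$ has
$O(\min\set{\Delta^4,n^2})$ pairs of neighbors.
\end{theorem}

\begin{proof}
The bound $n^2$ is trivial.  Scale $S$ so that its smallest distance
is $1$.  Let $p$ and $q$ be neighbors, let $r=\abs{pq}$, and let $c$
be the center of an empty ball with $p$ and $q$ on its boundary.  The
cell $V(p)$ contains the ball of radius $1/2$ about $p$.  It also
contains $c$, and $\abs{pc}\ge r/2$.  By convexity, it contains a
right circular cone $K$ of height $r/2$ whose base is a disk of radius
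$1/2$ centered at $p$.  This cone has volume $\pi r/24$ and lies
within distance $r/2$ of $p$.  Choose $K'\subseteq V(q)$ in the same
way.  Then $\abs{xy}\le2r$ for all $(x,y)\in K\times K'$, so
\[
  \iint_{K\times K'}\frac{dx\,dy}{\abs{xy}^2}
  \;\ge\;\frac{(\pi r/24)^2}{(2r)^2}
  \;=\;\Big(\frac{\pi}{48}\Big)^2 .
\]
Since $K\times K'\subseteq V(p)\times V(q)$, different pairs of
neighbors give subsets of $\Real^6$ with disjoint interiors.  All the
cones lie in a ball $W$ of radius $2\Delta$ about any point of $S$.
Thus, if there are $E$ pairs of neighbors,
\[
  \Big(\frac{\pi}{48}\Big)^2E
  \;\le\;\int_W\int_{\abs{xy}\le2\Delta}\frac{dy}{\abs{xy}^2}\,dx
  \;=\;\vol(W)\cdot8\pi\Delta
  \;=\;O(\Delta^4).\qedhere
\]
\end{proof}

This completes the proof of the spread bounds of \cite{nice}, with no
assumption of general position.

\section{Nastiness Is Only Cubic}
\label{S:cubic}

Theorem~\ref{Th:upper} cannot be improved as stated, because
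$\Theta(\Delta^2)$ evenly spaced points on a sphere are all neighbors
of one another.  In this section we show that only $O(\Delta^3)$ pairs
can be \emph{strict} neighbors.  We first solve a small packing
problem about enclosing balls, and then reduce to it by inversion.

\subsection{Near-Diameters Are Rare}

Fix constants $\delta,\eta>0$ and a radius $\rho$.  Call a pair
$\set{p,q}$ in a finite set $X\subset\Real^3$ a \emph{near-diameter}
if there is a ball of radius at most $\rho$, centered within distance
$\delta$ of $(p+q)/2$, with $p$ and $q$ on its boundary and the rest
of $X$ in its interior.

\begin{lemma}
\label{L:diam}
If the points of $X$ are at least $\eta$ apart, then $X$ has
$O(\rho+1)$ near-diameters.  The hidden constant depends only on
$\delta$ and $\eta$.
\end{lemma}

\begin{proof}
Assume there are at least two near-diameters.  Write the $i$th one as
$\set{m_i+v_i,\,m_i-v_i}$, and let $z_i$ and $\rho_i$ be the center
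and radius of its ball.  The pair consists of the points of $X$
farthest from $z_i$, so the centers are distinct.  Number them so that
$\abs{z_1z_2}$ is the largest distance between two centers.

If $x$ is in the $i$th pair and $x'$ is in the $j$th, then
$\abs{x'z_i}^2\le\abs{xz_i}^2$ and $\abs{xz_j}^2\le\abs{x'z_j}^2$.
Adding these gives $(x-x')\cdot(z_i-z_j)\le0$.  Averaging over the two
choices of $x'$, and using both choices of $x$, we obtain
\begin{equation}
\label{eq:mono}
  \abs{v_i\cdot(z_i-z_j)}
  \;\le\;(m_j-m_i)\cdot(z_i-z_j)
  \;\le\;2\delta\abs{z_iz_j}-\abs{z_iz_j}^2 ,
\end{equation}
where the last step uses $\abs{m_iz_i},\abs{m_jz_j}\le\delta$.  In
particular, $\abs{z_iz_j}\le2\delta$, and so
$\abs{m_iz_1}\le3\delta$.  Applying \eqref{eq:mono} with $j=1$ and
$j=2$ gives
\[
  \abs{v_i\cdot(z_1-z_2)}
  \;\le\;2\delta\abs{z_iz_1}+2\delta\abs{z_iz_2}
  \;\le\;4\delta\abs{z_1z_2}.
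\]
Thus every endpoint $x=m_i\pm v_i$ lies within $7\delta$ of the plane
through $z_1$ normal to $z_1-z_2$.  Moreover, since every ball
contains $X$, we have
$\rho_1\ge\abs{xz_1}\ge\rho_i-2\delta\ge\rho_1-4\delta$.

It follows that all endpoints lie within $18\delta$ of one circle of
radius $\rho_1\le\rho$.  They are at least $\eta$ apart, so there are
$O(\rho+1)$ of them.  Each endpoint $x$ belongs to $O(1)$
near-diameters, because its partner $2m_i-x$ lies within $6\delta$ of
$2z_1-x$.
\end{proof}

\subsection{Bent Edges Don't Pile Up}

Inversion with center $y$ and radius $D$ is the map
$x\mapsto x^*=y+D^2(x-y)/\abs{xy}^2$.  It preserves angles, sends
circles and lines to circles and lines, and satisfies
\begin{equation}
\label{eq:dist}
  \abs{p^*q^*}=\frac{D^2\abs{pq}}{\abs{py}\,\abs{qy}} .
\end{equation}
Suppose $y$ lies inside a ball $B$ at \emph{depth} $d>0$, that is, at
distance $d$ from $\partial B$.  Then $\partial B$ is sent to the
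boundary of a ball $B^*$ containing $y$, and the exterior of $B$ is
sent into the interior of~$B^*$.  The point of $B^*$ farthest from $y$
is at distance $D^2/d$, so the radius $\rho^*$ of $B^*$ satisfies
\begin{equation}
\label{eq:radius}
  \rho^*\le D^2/d\le2\rho^* .
\end{equation}

Now let $S$ have smallest distance $1$ and diameter $\Delta$.  In the
rest of this section, an \emph{edge} is a pair of strict neighbors.
For each edge $e=pq$, let $r_e=\abs{pq}\ge1$, and fix a ball $B_e$
that has $p$ and $q$ on its boundary and contains no other point of
$S$.  Let $\Gamma_e$ be the circle or line that crosses $\partial B_e$
orthogonally at $p$ and $q$.  The arc $\Gamma_e\cap B_e$ leaves $p$ in
the direction of the center of $B_e$, at an angle less than $\pi/2$
with $pq$.  It is therefore less than a semicircle, and all its points
are within distance $r_e$ of both $p$ and~$q$.

The \emph{core} of $e$ is the part of this arc that projects
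orthogonally onto the middle third of $pq$.  The \emph{tube} $T_e$ is
the set of points within distance $\e=1/90$ of the core.  Every plane
normal to $pq$ through its middle third meets the tube in at least a
disk of radius $\e$, so
\begin{equation}
\label{eq:tube}
  \vol(T_e)\ge\pi\e^2r_e/3 .
\end{equation}

\begin{lemma}
\label{L:deep}
Every point of $T_e$ lies in $B_e$ at depth at least $r_e/10$.
\end{lemma}

\begin{proof}
Let $y$ be a point of the core, at depth $d$, and invert about $y$
with radius $1$.  Then $\Gamma_e$ becomes a line orthogonal to
$\partial B_e^*$, so $p^*q^*$ is a diameter of $B_e^*$.  Since
$\abs{py},\abs{qy}\ge r_e/3$, equations \eqref{eq:radius} and
\eqref{eq:dist} give $1/d\le\abs{p^*q^*}\le9/r_e$.  Hence every point
of the tube has depth at least $r_e/9-\e\ge r_e/10$.
\end{proof}

\begin{lemma}
\label{L:load}
For every point $y\in\Real^3$, we have
$\sum_{e\,:\,y\in T_e}1/r_e=O(1)$.
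\end{lemma}

\begin{proof}
Consider only the edges whose tubes contain $y$, and assume there is
at least one.  Let $D$ be the distance from $y$ to $S$.  Both
endpoints of such an edge $e$ are within $r_e+\e\le2r_e$ of $y$.
Together with Lemma~\ref{L:deep}, this gives
\[
  1/10\;\le\;r_e/10\;\le\;D\;\le\;2r_e .
\]
Each term of the sum is thus at most $2/D$, and it suffices to show
that there are $O(D)$ terms.

Invert about $y$ with radius $D$, and let $X$ be the image of the set
of endpoints of these edges.  Every endpoint is within $20D$ of $y$,
so by \eqref{eq:dist} the points of $X$ are at least $1/400$ apart.
For each edge $e=pq$, the ball $B_e^*$ has $p^*$ and $q^*$ on its
boundary and the rest of $X$ in its interior.  By \eqref{eq:radius}
and Lemma~\ref{L:deep}, its radius is $\rho^*\le10D^2/r_e\le20D$.

We claim that the center $z$ of $B_e^*$ is within distance $10$ of the
midpoint $m$ of $p^*q^*$.  The image $\Gamma_e^*$ crosses
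$\partial B_e^*$ orthogonally, so its tangents at $p^*$ and $q^*$ both
pass through $z$.  If $y\in\Gamma_e$, then $\Gamma_e^*$ is a line and
$z=m$.  Otherwise $\Gamma_e^*$ is a circle, with some center $w$.
Since $\Gamma_e$ passes within $\e$ of $y$, this circle has a point at
distance at least $90D^2$ from $y$.  It also contains $p^*$, and
$\abs{p^*y}\le D\le10D^2$.  So its radius is at least $40D^2$.  The
triangle $zp^*w$ has a right angle at $p^*$, and $m$ is the foot of
its altitude from $p^*$.  Therefore
\[
  \abs{zm}=\frac{\abs{zp^*}^2}{\abs{zw}}
  \le\frac{\abs{zp^*}^2}{\abs{wp^*}}
  \le\frac{(20D)^2}{40D^2}=10 ,
\]
as claimed.

Each edge thus becomes a near-diameter of $X$, with $\delta=10$,
$\eta=1/400$, and $\rho=20D$.  By Lemma~\ref{L:diam}, there are
$O(D+1)=O(D)$ of them.
\end{proof}

\begin{theorem}
\label{Th:cubic}
Any finite set in $\Real^3$ with spread $\Delta$ has $O(\Delta^3)$
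pairs of strict neighbors.
\end{theorem}

\begin{proof}
All the tubes lie in a ball $W$ of radius $3\Delta$ about any point of
$S$.  If there are $E$ edges, then \eqref{eq:tube} and
Lemma~\ref{L:load} give
\[
  \frac{\pi\e^2}{3}\,E
  \;\le\;\sum_e\frac{\vol(T_e)}{r_e}
  \;=\;\int_W\;\sum_{e\,:\,y\in T_e}\frac1{r_e}\;dy
  \;=\;O(\Delta^3).\qedhere
\]
\end{proof}

In general position, then, the Delaunay triangulation has complexity
$O(\Delta^3)$.  The same is true when degeneracies are resolved by a
sufficiently small perturbation, since the spread depends continuously
on the points.

\section{Conclusions}

Both of Erickson's upper bounds follow from giving each edge a region
of constant weight and integrating.  Products of cones in $\Real^6$
give $O(\Delta^4)$ pairs of neighbors, and tubes around arcs in
$\Real^3$ give $O(\Delta^3)$ pairs of strict neighbors.  One helix
matches the second bound for all $\Delta=O(\sqrt n)$.

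Our arguments do not settle two conjectures from \cite{nice}.  The
first is that the lower bound $\Omega(n\Delta)$ is tight for
$\sqrt n\le\Delta\le n$.  Lemma~\ref{L:load} takes no account of the
number of points; can its average over $y$ be improved to
$O(n/\Delta^2)$?  The second is that Delaunay triangulations in
$\Real^d$ have complexity $O(\Delta^d)$.  Counting edges is no longer
enough there, but the Kulkarni--Pinkall construction bends faces of
every dimension.  Can those faces be counted in the same way?

\end{document}
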